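\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\STAB}{\operatorname{STAB}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}

\title{Reducible vertices and independent sets in graphs with no long odd hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complexity of finding a maximum weight independent set in a graph with no odd hole is an open problem. We do not settle it, but we solve several new cases. A vertex is \emph{reducible} if it lies in no odd hole and its neighborhood contains none of $P_4$, $P_3+K_2$ and $3K_2$. We show that, in every graph, a reducible vertex contributes only clique inequalities to the stable set polytope. Consequently, the known algorithms for graphs with no long hole extend to graphs in which every long hole has a reducible vertex. We also give an $n^{\mathcal{O}(\log^2 n)}$-time algorithm for graphs with no long odd hole in which the obstructions to reducibility form no long chain, or have bounded induced packing treewidth.
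\end{abstract}

\section{Introduction}\label{sec:intro}

We consider only finite simple graphs. A graph \emph{contains} $H$ if it has an induced subgraph isomorphic to $H$, and otherwise it is \emph{$H$-free}. We write $P_t$ and $K_t$ for the path and the complete graph on $t$ vertices, $H+H'$ for a disjoint union, and $3K_2$ for $K_2+K_2+K_2$. A \emph{hole} is an induced cycle with at least four vertices. It is \emph{odd} or \emph{even} according to its length, and its complement is an \emph{antihole}. In the \textsc{Maximum Weight Independent Set} problem (MWIS), the input is a graph with non-negative rational vertex weights, and the task is to find a heaviest set of pairwise non-adjacent vertices.

Graphs with no odd hole and no odd antihole are perfect \cite{SPGT}, and MWIS is solvable in polynomial time in perfect graphs \cite{GLS}. It is not known whether odd antiholes need to be excluded. Polynomial-time algorithms are known for odd-hole-free graphs that are also dart-free or bull-free \cite{BM}, and for graphs with no hole of length at least five \cite{ACPRT}. There are quasi-polynomial-time algorithms for $P_t$-free graphs \cite{GL,PPR} and for graphs with no hole of length more than $t$ \cite{GLPPR}. For even-hole-free graphs, the unweighted problem was recently solved in polynomial time \cite{Hoang}. The algorithms of \cite{ACPRT,GL,PPR,GLPPR} allow odd antiholes but forbid long even holes, while the algorithm of \cite{GLS} does the opposite. Our results allow both. They fall short of the full class of odd-hole-free graphs.

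A vertex $u$ of a graph $G$ is \emph{reducible} if $u$ belongs to no odd hole of $G$, and the subgraph induced by the neighbors of $u$ contains none of $P_4$, $P_3+K_2$ and $3K_2$. For example, all vertices of bipartite graphs and of their line graphs are reducible. The \emph{stable set polytope} $\STAB(G)$ is the convex hull of the incidence vectors of the independent sets of $G$. In Section~\ref{sec:polytope}, we prove the following.

\begin{theorem}\label{thm:polytope}
Let $u$ be a reducible vertex of a graph $G$. A non-negative vector $x\in\mathbb{R}^{V(G)}$ belongs to $\STAB(G)$ if and only if its restriction to $G\setminus u$ belongs to $\STAB(G\setminus u)$, and $x(K)\le 1$ for every clique $K$ that contains $u$.
\end{theorem}

Vertices with such neighborhoods have been used to prove that certain graphs are perfect. Tucker \cite{Tucker} used vertices that lie in few large cliques, and Maffray, Porto and Preissmann \cite{MPP} used vertices whose neighborhoods are $P_4$-free and $2K_2$-free. Theorem~\ref{thm:polytope} is a polyhedral counterpart of these arguments, and it makes no assumption about $G\setminus u$.

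A reducible vertex stays reducible when other vertices are deleted. Hence, deleting reducible vertices for as long as possible leads to a unique induced subgraph, which we call the \emph{core} of $G$.

\begin{theorem}\label{thm:core}
Fix an integer $\ell$. If $G$ has no odd hole of length more than $\ell$, then MWIS can be solved in $G$ in polynomial time, given an oracle for MWIS in the core of $G$.
\end{theorem}

This extends the algorithms of \cite{ACPRT} and \cite{GLPPR} to classes that include all bipartite graphs and all their line graphs.

\begin{corollary}\label{cor:holes}
MWIS is solvable in polynomial time in graphs in which every hole of length at least five has a reducible vertex. For fixed $t$, it is solvable in quasi-polynomial time in graphs in which every hole of length more than $t$ has a reducible vertex.
\end{corollary}

Our last result permits long holes in the core. The \emph{cone} over a graph is obtained by adding one vertex adjacent to all the others. An \emph{obstruction} in $G$ is a vertex set that induces an odd hole or the cone over $P_4$, $P_3+K_2$ or $3K_2$. Two vertex sets \emph{touch} if they intersect or are joined by an edge, and otherwise they are \emph{anticomplete}. A \emph{chain} of length $t$ is a sequence $O_1,\dots,O_t$ of distinct sets such that, for $i<j$, the sets $O_i$ and $O_j$ touch if and only if $j=i+1$.

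\begin{theorem}\label{thm:main}
Fix positive integers $\ell,k,t$. Let $G$ be an $n$-vertex graph with no odd hole of length more than $\ell$, and assume that one of the following holds:
\begin{enumerate}[(i)]
\itemsep0em
\item $G$ has a tree decomposition in which no bag intersects more than $k$ pairwise anticomplete obstructions;
\item $G$ has no chain of obstructions of length $t$.
\end{enumerate}
Then an extended formulation of $\STAB(G)$ can be constructed, and MWIS can be solved in $G$, in time $n^{\mathcal{O}(\log^2 n)}$. The tree decomposition need not be given. The same holds if, in the definition of an obstruction, the three cones are replaced by the triangle.
\end{theorem}

Condition (i) says that $G$ has bounded \emph{induced packing treewidth}, a parameter introduced by Nikabadi and Rz\k{a}\.zewski \cite{NR}, with respect to the obstructions. For $t\geq 3$, every $P_t$-free graph satisfies (ii) and has no odd hole of length more than $t$. The two conditions constrain only the obstructions, so the graphs in Theorem~\ref{thm:main} may contain any bipartite graph and any odd antihole. The case that remains open is that of odd-hole-free graphs whose obstructions form a large, highly connected network.

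In Section~\ref{sec:polytope}, we prove Theorem~\ref{thm:polytope}. In Section~\ref{sec:core}, we derive Theorem~\ref{thm:core} and Corollary~\ref{cor:holes}. In Section~\ref{sec:branching}, we construct branching trees that separate the obstructions from one another. Section~\ref{sec:final} combines these tools to prove Theorem~\ref{thm:main}.

\paragraph{Definitions and notation.}
We identify an induced subgraph with its vertex set. The neighborhood of $v$ in $G$ is $N_G(v)$, and $N_G[v]=N_G(v)\cup\{v\}$. For a set $X$, we let $N_G[X]=\bigcup_{v\in X}N_G[v]$. The subscript is dropped when the graph is clear. For a vector $x$, we write $x(X)=\sum_{v\in X}x_v$. Two sets are \emph{nested} if one includes the other. An \emph{extended formulation} of a polytope is a system of linear inequalities, possibly with additional variables, whose solution set projects onto the polytope. Its \emph{size} is its encoding length. The \emph{independence number} of a tree decomposition is the largest size of an independent set included in a bag.

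\section{Reducible vertices and the stable set polytope}\label{sec:polytope}

We begin with an exchange lemma. It uses the argument by which Abrishami, Chudnovsky, Dibek and Vu\v{s}kovi\'c obtain submodular functions from even sets \cite[Lemma 2.2]{ACDV}. Here the argument is applied to a neighborhood, which need not be independent.

\begin{lemma}\label{lem:exchange}
Let $u$ be a vertex that belongs to no odd hole of $G$. Let $I,J$ be independent sets of $G\setminus u$, and let $A=I\cap N(u)$ and $B=J\cap N(u)$. Suppose that $A\cup B$ is independent. Then $G\setminus u$ has independent sets $I',J'$ such that
\[
I'\cup J'=I\cup J,\qquad I'\cap J'=I\cap J,\qquad I'\cap N(u)=A\cup B,\qquad J'\cap N(u)=A\cap B.
\]
\end{lemma}

\begin{proof}
Let $F$ be the subgraph induced by $I\triangle J$. It is bipartite with sides $I\setminus J$ and $J\setminus I$, and $F\cap N(u)=A\triangle B$.

Suppose that some component of $F$ meets both $A\setminus B$ and $B\setminus A$, and let $P$ be a shortest path in $F$ between these two sets. Then $P$ is induced, and no internal vertex of $P$ is adjacent to $u$. The ends of $P$ are on opposite sides of $F$, so $P$ has odd length. Its length is not one, because $A\cup B$ is independent. Hence $P\cup\{u\}$ is an odd hole, a contradiction.

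Let $C$ be the union of the components of $F$ that meet $B\setminus A$. Then $C\cap N(u)=B\setminus A$. No vertex of $I\cap J$ has a neighbor in $I\cup J$, so $I'=I\triangle C$ and $J'=J\triangle C$ are independent. These sets satisfy the four equalities.
\end{proof}

The next lemma explains the choice of the three forbidden graphs. The same graphs appear in the work of Christen and Selkow \cite{CS} on complete colorings. We need a version for sets that may overlap.

\begin{lemma}\label{lem:clique}
Let $Q$ be a graph that contains none of $P_4$, $P_3+K_2$ and $3K_2$. Let $\TT$ be a family of non-empty independent sets of $Q$, such that any two members whose union is independent are nested. Then some clique of $Q$ meets every member of $\TT$.
\end{lemma}

\begin{proof}
We use induction on $|V(Q)|$, and the statement is clear if $|V(Q)|\le 1$. Otherwise, since $Q$ is $P_4$-free, either $Q$ or its complement is disconnected \cite{Seinsche}.

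Suppose first that the complement is disconnected. Then $V(Q)$ has a partition into non-empty sets $Q_1,Q_2$ with all edges between them. Every member of $\TT$ is included in $Q_1$ or in $Q_2$. By induction, for $i=1,2$, some clique of $Q_i$ meets all the members included in $Q_i$. The union of the two cliques is as required.

Next, suppose that $Q$ has an isolated vertex $p$. If $\{p\}\in\TT$, then $\{p\}$ is nested with every member of $\TT$, and so the clique $\{p\}$ meets them all. If $\{p\}\notin\TT$, then the sets $T\setminus\{p\}$ with $T\in\TT$ are non-empty. They satisfy the hypothesis in $Q\setminus p$, because adding $p$ to an independent set keeps it independent. The result follows by induction.

We may now assume that $Q$ is disconnected and that each of its components has an edge. Since $Q$ is $3K_2$-free, it has exactly two components $Q_1,Q_2$. Since $Q$ is $(P_3+K_2)$-free, both are cliques. If $T_1\in\TT$ is disjoint from $Q_2$ and $T_2\in\TT$ is disjoint from $Q_1$, then $T_1\cup T_2$ is independent and $T_1,T_2$ are not nested, a contradiction. So one of $Q_1,Q_2$ meets every member of $\TT$.
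\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
The conditions are clearly necessary. They define a rational polytope, so it is enough to show that every rational vector $x$ that satisfies them belongs to $\STAB(G)$.

There are a positive integer $q$, with $qx_u$ integral, and independent sets $I_1,\dots,I_q$ of $G\setminus u$, such that every $v\ne u$ belongs to exactly $qx_v$ of these sets. The sets may be empty or repeated. Write $T_i=I_i\cap N(u)$, and choose $I_1,\dots,I_q$ so that $\sum_i|T_i|^2$ is maximum.
\begin{equation}\label{eq:nested}
\text{\emph{If $T_i\cup T_j$ is independent, then $T_i$ and $T_j$ are nested.}}\tag{1.1.1}
\end{equation}
\emph{Proof of \eqref{eq:nested}:} Suppose not, and replace $I_i,I_j$ by the two sets given by Lemma~\ref{lem:exchange}. Every vertex belongs to the same number of sets as before. Since $T_i$ and $T_j$ are not nested,
\[
|T_i\cup T_j|^2+|T_i\cap T_j|^2>|T_i|^2+|T_j|^2,
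\]
contrary to the choice of $I_1,\dots,I_q$. This proves \eqref{eq:nested}.

\medskip
By \eqref{eq:nested} and Lemma~\ref{lem:clique}, some clique $K\subseteq N(u)$ meets every non-empty $T_i$, necessarily in exactly one vertex. So the number of indices $i$ with $T_i\ne\emptyset$ is $q\,x(K)$. Since $K\cup\{u\}$ is a clique, this number is at most $q(1-x_u)$. Thus at least $qx_u$ of the sets $I_i$ are disjoint from $N(u)$. Add $u$ to exactly $qx_u$ of them. The resulting $q$ sets are independent, and $x$ is the average of their incidence vectors.
\end{proof}

The graph $P_4$ cannot be dropped from the definition of a reducible vertex. In the antihole on seven vertices, every neighborhood induces $P_4$. The constant vector $1/3$ satisfies the two conditions of Theorem~\ref{thm:polytope}, but it violates the valid inequality $x(V(G))\le 2$.

\section{Reduction to the core}\label{sec:core}

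There may be exponentially many cliques that contain a reducible vertex. We first show that the corresponding inequalities have a short description.

\begin{lemma}\label{lem:compact}
Let $u$ be a reducible vertex of $G$. In polynomial time, one can construct a system of $\mathcal{O}(|V(G)|)$ linear inequalities in $x$ and additional variables $y$ with the following property. For $x\ge0$, the system has a solution $y$ if and only if $x(K)\le1$ for every clique $K$ that contains $u$.
\end{lemma}

\begin{proof}
If $N(u)=\emptyset$, use the inequality $x_u\le 1$. Otherwise, since $N(u)$ is $P_4$-free, we can split it recursively down to single vertices, so that each set $Y$ that arises is partitioned into non-empty sets $Y_1,Y_2$ with all edges or no edges between them \cite{Seinsche}. Introduce a variable $y_Y$ for each set that arises. Require $y_{\{v\}}\ge x_v$ for single vertices. Require $y_Y\ge y_{Y_1}+y_{Y_2}$ if all edges between $Y_1$ and $Y_2$ are present, and require $y_Y\ge y_{Y_1}$ and $y_Y\ge y_{Y_2}$ otherwise. By induction, in the least solution, $y_Y$ is the maximum of $x(K)$ over the cliques $K\subseteq Y$. It remains to add the inequality $x_u+y_{N(u)}\le1$.
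\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
All odd holes of $G$ have length at most $\ell$, so reducibility can be tested in polynomial time in every induced subgraph of $G$. We can therefore find graphs $G=G_0,G_1,\dots,G_m$ and vertices $u_1,\dots,u_m$ such that $u_i$ is reducible in $G_{i-1}$, $G_i=G_{i-1}\setminus u_i$, and $G_m$ is the core.

By Theorem~\ref{thm:polytope}, a vector $x\ge0$ belongs to $\STAB(G)$ if and only if its restriction to $G_m$ belongs to $\STAB(G_m)$ and, for every $i$, we have $x(K)\le1$ for all cliques $K$ of $G_{i-1}$ that contain $u_i$. A violated clique inequality can be found in polynomial time by the recursion in the proof of Lemma~\ref{lem:compact}.

For rational polytopes whose vertices have polynomial encoding length, separation and linear optimization are polynomially equivalent \cite[Chapter 6]{GLS}. The oracle optimizes over $\STAB(G_m)$, since vertices of negative weight can be ignored. So we can separate over $\STAB(G_m)$, and hence over $\STAB(G)$. Applying the equivalence again, we find an optimal vertex of $\STAB(G)$ in polynomial time.
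\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holes}]
Let $t\geq 4$, and suppose that every hole of $G$ of length more than $t$ has a reducible vertex. Then $G$ has no odd hole of length more than $t$, and the core of $G$ has no hole of length more than $t$. In graphs with no hole of length more than $t$, MWIS is solvable in polynomial time if $t=4$ \cite{ACPRT}, and in quasi-polynomial time for every fixed $t$ \cite{GLPPR}. Now apply Theorem~\ref{thm:core}.
\end{proof}

\section{Branching trees}\label{sec:branching}

Throughout this section, $\HH$ is a fixed finite family of connected graphs, each with at most $h$ vertices. A \emph{copy} in a graph $H$ is a vertex set that induces a member of $\HH$. Let $L(H)$ be the graph whose vertices are the copies in $H$, two of them being adjacent if they touch. If $R$ is an induced subgraph of $H$, then $L(R)$ is an induced subgraph of $L(H)$. We consider a graph $H$ with at most $n$ vertices, and we let $M=|V(L(H))|$. Note that $M+1\le(n+1)^h$. We assume that $M\ge1$.

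A \emph{branching tree} for $H$ is a rooted binary tree whose nodes are pairs $(S,R)$, where $S$ is an independent set of $H$ and $R$ is an induced subgraph anticomplete to $S$. The root is $(\emptyset,H)$. At each internal node $(S,R)$, a vertex $v\in R$ is chosen, and the children are
\[
(S,\,R\setminus v)\qquad\text{and}\qquad(S\cup\{v\},\,R\setminus N_R[v]).
\]
We call the passage to the second child an \emph{inclusion}. The tree is \emph{$d$-bounded} if $|S|\le d$ at every node. Distinct leaves have distinct sets $S$, so a $d$-bounded tree has at most $(n+1)^d$ leaves. The tree is \emph{splitting} if, for every leaf $(S,R)$, every component of $L(R)$ has at most $M/2$ vertices.

We construct splitting trees in two situations. For the first, we need the following result.

\begin{theorem}[\cite{DFGKM}]\label{thm:approx}
Given a graph with $M$ vertices that has a tree decomposition of independence number at most $k$, one can find a tree decomposition of independence number at most $8k$ in time $2^{\mathcal{O}(k^2)}M^{\mathcal{O}(k)}$.
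\end{theorem}

The counting step in the next proof adapts the halving of the number of shattered sets in \cite{AHHM}. For branching algorithms on graphs with no large anticomplete packing, see also \cite{GL,NR}.

\begin{lemma}\label{lem:treealpha}
Fix $k$. If $L(H)$ has a tree decomposition of independence number at most $k$, then an $\mathcal{O}(\log n)$-bounded splitting tree for $H$ can be constructed in time $n^{\mathcal{O}(\log n)}$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:approx} to $L(H)$. The resulting decomposition has a bag $\BB$ such that every component of $L(H)\setminus\BB$ has at most $M/2$ vertices. We make $(S,R)$ a leaf when no member of $\BB$ is included in $R$, so the tree will be splitting.

Let $m(R)$ be the number of families of pairwise anticomplete members of $\BB$ that are all included in $R$, counting the empty family. Then $1\le m(R)\le(M+1)^{8k}$, and $m(R)$ can be computed in polynomial time.
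\begin{equation}\label{eq:half}
\text{\emph{If $O\in\BB$ and $O\subseteq R$, then $m(R\setminus N_R[v])\le\left(1-\tfrac1{2h}\right)m(R)$ for some $v\in O$.}}\tag{4.2.1}
\end{equation}
\emph{Proof of \eqref{eq:half}:} Call a family counted by $m(R)$ \emph{far} if none of its members touches $O$. Adding $O$ to a far family gives a family that is counted by $m(R)$ and is not far, and this map is injective. So at least $m(R)/2$ families are not far. Each of them has a member that meets $N_R[v]$ for some $v\in O$. Since $|O|\le h$, one vertex $v\in O$ does this for at least $m(R)/(2h)$ families. None of these is counted by $m(R\setminus N_R[v])$. This proves \eqref{eq:half}.

\medskip
At each internal node, branch on a vertex given by \eqref{eq:half}. The value $m(R)$ never increases along the tree, and each inclusion multiplies it by at most $1-1/(2h)$. Hence, a path from the root has at most $16hk\ln(M+1)=\mathcal{O}(\log n)$ inclusions. Each node is processed in polynomial time, and the result follows.
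\end{proof}

In the second situation, we use the potential of Pilipczuk, Pilipczuk and Rz\k{a}\.zewski \cite{PPR}. The difference is that we count paths in $L(H)$, but branch on vertices of $H$. We need a standard consequence of the Gy\'arf\'as path argument.

\begin{lemma}[see \cite{PPR}]\label{lem:gyarfas}
Every connected $P_t$-free graph $K$ has a set $X$ of at most $t$ vertices such that every component of $K\setminus N_K[X]$ has at most $|V(K)|/2$ vertices.
\end{lemma}

\begin{lemma}\label{lem:paths}
Fix $t$. If $L(H)$ is $P_t$-free, then an $\mathcal{O}(\log n)$-bounded splitting tree for $H$ can be constructed in time $n^{\mathcal{O}(\log n)}$.
\end{lemma}

\begin{proof}
For an ordered pair $\pi$ of vertices of $L(H)$, not necessarily distinct, let $b_R(\pi)$ be the number of induced paths of $L(R)$ whose ends are the two members of $\pi$. Paths with one vertex are allowed. Put
\[
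\Phi(R)=\sum_\pi\ln\bigl(1+b_R(\pi)\bigr).
\]
Since $L(H)$ is $P_t$-free, $\Phi(R)$ is determined by counts that can be computed in polynomial time, and $0\le\Phi(R)\le M^2(1+t\ln(M+1))$. Let $\varepsilon=1/(th)$.
\begin{equation}\label{eq:drop}
\parbox{0.85\textwidth}{\emph{If $L(R)$ has a component $K$ with more than $M/2$ vertices, then some $v\in R$ satisfies $\Phi(R\setminus N_R[v])\le\Phi(R)-\varepsilon^2M^2/16$.}}\tag{4.4.1}
\end{equation}
\emph{Proof of \eqref{eq:drop}:} Let $X$ be given by Lemma~\ref{lem:gyarfas}, and let $U\subseteq R$ be the union of the copies in $X$. Then $|U|\le th$. At least $|V(K)|^2/2\ge M^2/8$ ordered pairs of vertices of $K$ do not lie together in one component of $K\setminus N_K[X]$.

Let $\pi$ be such a pair. Then $b_R(\pi)\ge1$, and every path counted by $b_R(\pi)$ has a vertex in $N_K[X]$. That vertex is a copy that meets $N_R[v]$ for some $v\in U$. So for some $v\in U$, deleting $N_R[v]$ destroys at least $\varepsilon b_R(\pi)$ of these paths.

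By averaging, the same vertex $v$ serves for at least $\varepsilon M^2/8$ pairs $\pi$. For each of them, writing $b=b_R(\pi)$, the corresponding term of $\Phi$ decreases by at least
\[
\ln\frac{1+b}{1+(1-\varepsilon)b}\ \ge\ \frac{\varepsilon b}{1+b}\ \ge\ \frac{\varepsilon}{2}.
\]
No term increases. This proves \eqref{eq:drop}.

\medskip
We make $(S,R)$ a leaf when every component of $L(R)$ has at most $M/2$ vertices. Otherwise, we branch on a vertex $v$ that minimizes $\Phi(R\setminus N_R[v])$. Since $\Phi$ never increases along the tree, \eqref{eq:drop} shows that a path from the root has at most $16\varepsilon^{-2}(1+t\ln(M+1))=\mathcal{O}(\log n)$ inclusions. Again, each node is processed in polynomial time.
\end{proof}

\section{Extended formulations}\label{sec:final}

We now combine the branching trees with Theorem~\ref{thm:polytope}. The leaves of a tree are assembled by the following theorem of Balas.

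\begin{theorem}[\cite{Balas}]\label{thm:balas}
Given extended formulations of total size $s$ for non-empty polytopes in $\mathbb{R}^n$, one can construct an extended formulation of the convex hull of their union, of size $s\cdot(n\log s)^{\mathcal{O}(1)}$, in time polynomial in $s$ and $n$.
\end{theorem}

We say that a family $\HH$ \emph{guards} $G$ if, for every induced subgraph $R$ of $G$, every vertex that is not reducible in $R$ belongs to a copy in $R$.

\begin{lemma}\label{lem:formulation}
Fix $k$, $t$ and a finite family $\HH$ of connected graphs. Let $G$ be an $n$-vertex graph guarded by $\HH$. Suppose that $L(G)$ has a tree decomposition of independence number at most $k$, or that $L(G)$ is $P_t$-free. Then an extended formulation of $\STAB(G)$ can be constructed in time $n^{\mathcal{O}(\log^2 n)}$.
\end{lemma}

\begin{proof}
We describe a recursive construction for an induced subgraph $H$ of $G$. Let $M=|V(L(H))|$. If $M=0$, then every vertex of $H$ is reducible. In this case, we add the vertices one at a time, using Theorem~\ref{thm:polytope} and Lemma~\ref{lem:compact}, and obtain a formulation of polynomial size.

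Suppose that $M\ge1$. The hypothesis on $L(G)$ is inherited by $L(H)$. By Lemma~\ref{lem:treealpha} or Lemma~\ref{lem:paths}, we can construct a splitting tree for $H$ with $n^{\mathcal{O}(\log n)}$ leaves. For a leaf $(S,R)$, let $R^\circ$ be the subgraph induced by the union of the copies in $R$.
\begin{equation}\label{eq:component}
\text{\emph{Every component $D$ of $R^\circ$ satisfies $|V(L(D))|\le M/2$.}}\tag{5.2.1}
\end{equation}
\emph{Proof of \eqref{eq:component}:} Every vertex of $D$ belongs to a copy in $R$. Copies are connected, so that copy is included in $D$. Copies that contain equal or adjacent vertices touch. Since $D$ is connected, it follows that $L(D)$ is a connected subgraph of $L(R)$. As the tree is splitting, this proves \eqref{eq:component}.

\medskip
Construct formulations for the components of $R^\circ$ recursively. Together they describe $\STAB(R^\circ)$, which is the product of the stable set polytopes of these components. Because $\HH$ guards $G$, every vertex of $R\setminus R^\circ$ is reducible in $R$, and hence in every induced subgraph of $R$ that contains it. We add these vertices one at a time, using Theorem~\ref{thm:polytope} and Lemma~\ref{lem:compact}. This gives a formulation of $\STAB(R)$ at a polynomial additive cost.

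The independent sets of $H$ are exactly the sets $S\cup I$, where $(S,R)$ is a leaf and $I$ is an independent set of $R$. Therefore, $\STAB(H)$ is the convex hull of the union, over all leaves $(S,R)$, of the translates of $\STAB(R)$ by the incidence vector of $S$. Theorem~\ref{thm:balas} gives a formulation of $\STAB(H)$.

Each call makes $n^{\mathcal{O}(\log n)}$ recursive calls. By \eqref{eq:component}, the depth of the recursion is at most $1+\log_2(M+1)=\mathcal{O}(\log n)$. Thus the size of the formulation and the running time are $n^{\mathcal{O}(\log^2 n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\HH$ consist of the odd holes of length at most $\ell$ and the three cones. Then the copies in $G$ are exactly the obstructions. If a vertex is not reducible in an induced subgraph $R$, then it lies in an odd hole of $R$, or it is the added vertex of one of the three cones in $R$. So $\HH$ guards $G$. The added vertex of each cone lies in a triangle, so the family obtained by replacing the cones with the triangle also guards $G$. The rest of the proof applies to either family.

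If (ii) holds, then $L(G)$ is $P_t$-free by definition. Suppose that (i) holds, and replace each bag of the tree decomposition by the set of copies that intersect it. Every copy is connected, so the bags that it intersects form a non-empty subtree. Two copies that touch intersect a common bag. Hence, we obtain a tree decomposition of $L(G)$, and its independence number is at most $k$.

In both cases, Lemma~\ref{lem:formulation} constructs an extended formulation of $\STAB(G)$ in time $n^{\mathcal{O}(\log^2 n)}$. Linear programming over this formulation gives the maximum weight of an independent set. To find such a set, we fix the coordinates to $0$ or $1$ one at a time, each time choosing a value that preserves the optimum. This requires $\mathcal{O}(n)$ further linear programs.
\end{proof}

\end{document}
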